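\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\ul}[1]{\|#1\|_{\rm ul}}
\newcommand{\tmax}{T_{\rm max}}
\newcommand{\rmax}{\rho_{\rm max}}
\newcommand{\cA}{\mathcal A}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\BMO}{{\rm BMO}^{-1}}
\newcommand{\VMO}{{\rm VMO}^{-1}}

\title{Minimal singular data for the Navier-Stokes equations\\
in the Morrey space and in $\VMO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

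\begin{document}
\maketitle

\begin{abstract}
If some initial datum in the critical Morrey space produces a singularity of the
3d Navier-Stokes equations, then among such data there is one of least norm.
We prove this for a class of critical spaces which also contains the non-endpoint
Besov spaces, and we reach the same conclusion in $\VMO$ for a generic choice of
the invariant norm.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{nse}
\begin{aligned}
u_t+u\nabla u+\nabla p-\Delta u=0,\qquad \div u&=0
   &&\mbox{in $\R^3\times(0,\infty)$},\\
u(\,\cdot\,,0)&=u_0 &&\mbox{in $\R^3$}.
\end{aligned}
\end{equation}
It is invariant under the group $G$ of translations and scalings, which acts on the
data by $u_0(x)\mapsto\lambda u_0(\lambda(x-y))$. Let $X$ be a space of data with a
$G$-invariant norm, and let $\rmax$ be the infimum of the norms of those $u_0\in X$
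which lead to a singularity. For $X=\dot H^{1/2}$, Rusin and \v Sver\'ak \cite{RS}
proved that this infimum is attained whenever it is finite, and that the minimizers
form a compact set modulo $G$. They asked what happens in $L^3$, in the Morrey
space $M$ defined by
\[
\|u_0\|_M^2=\sup_{y,r}\ \frac1r\int_{B_{y,r}}|u_0|^2\,dx ,
\]
and in other spaces within the scope of the theorem of Koch and Tataru \cite{KT}.

Minimal data have since been found in $L^3$, in $L^{3,\infty}$, and in Besov and
Fourier-Herz spaces \cite{JS,GKP1,GKP2,BSS,LMZ}. The most general result known to us
is due to Albritton and Barker \cite[Corollary 1.11]{AB}. It covers all critical spaces
embedded in some $\dot B^{-1+3/p}_{p,\infty}$ with $p<\infty$. No such embedding holds
for $M$, or for the closure $\VMO$ of the test fields in $\BMO$. This leaves the
following question.

\medskip\noindent
(Q) {\sl Is a finite $\rmax$ attained when $X=M$, and when $X=\VMO$?}
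\medskip

For $M$ the answer is yes, see Corollary~\ref{minimal}. The corollary applies to every
critical space contained in $M$. It also applies to every critical space whose elements
can be approximated in $L^2_{\rm uloc}$, at some uniform algebraic rate, by data which
are small in the local Koch-Tataru norm. This second class contains all the spaces
of \cite{AB}, as well as Besov-Morrey spaces whose elements need not decay at infinity.

In $\VMO$ there are many equivalent norms, and (Q) is a separate question for each of
them. Theorem~\ref{generic} shows that for a dense $G_\delta$ set of invariant norms
the full conclusion of \cite{RS} holds: minimal data exist, and they form a norm-compact
set modulo $G$. In particular, any invariant norm acquires this property after a change
by a factor arbitrarily close to $1$. We do not know whether it holds for a norm
prescribed in advance.

Both results rest on Theorem~\ref{main}, which extends the theorem of \cite{RS} on
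stability under weak convergence of the data. The difficulty lies at $t=0$. A bounded
sequence in $M$ need not be compact in $L^2_{\rm loc}$, so the limit of the local energy
inequalities can contain more energy than the limiting datum. Our main tool is
Lemma~\ref{key}, which shows that this excess is dissipated at once. A scale-invariant
bound prevents the nonlinear term from carrying it to lengths much larger than
$\sqrt t$, and at shorter lengths the viscosity removes it. Some restriction on the data
is necessary. Weak stability fails in every ball of $\BMO$ centered at the origin
(see Section~\ref{sec:vmo}), and Palasek \cite{Pa} has shown, for periodic solutions,
that no a priori bound holds in terms of that norm.

Several of our tools come from earlier work. The splitting of the data goes back to
C.~Calder\'on \cite{Ca}. The uniformly local energy estimate, and global weak solutions
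for data in $M$, are due to Lemari\'e-Rieusset \cite{LR1,LR2}; see also \cite{BT1}.
The use of an algebraic rate at $t=0$ to overcome a drift of size $\ve/\sqrt t$ is
familiar from weak-strong uniqueness \cite{Ba,LR3}. Scale-invariant bounds are also known
to prevent a jump of the energy at a first blow-up time \cite{LS}. The category argument
in Section~\ref{sec:vmo} is modelled on variational principles such as \cite{DGZ}.

Singularities driven by a smooth force have recently been constructed by OpenAI, see the
account in \cite{LeiRen}, and an announcement by Alp\"oge and Buckmaster concerning the
unforced equations is reported in \cite{survey}. We use neither. As in \cite{RS}, the
finiteness of $\rmax$ is a hypothesis.

\section{Suitable weak solutions}

We write $B_{y,r}$ for the ball with center $y$ and radius $r$, and
$Q_{z_0,r}=B_{x_0,r}\times(t_0-r^2,t_0)$ for $z_0=(x_0,t_0)$. Following \cite{CKN}, a
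distributional solution $(u,p)$ of the equations in \eqref{nse} is {\it suitable} if
locally $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{3/2}_{t,x}$, and
\begin{equation}\label{lei}
\partial_t|u|^2-\Delta|u|^2+2|\nabla u|^2+\div\big((|u|^2+2p)u\big)\le0
\end{equation}
in distributions. We call $z_0$ a {\it singular point} if $u$ is essentially unbounded in
every $Q_{z_0,r}$. This makes sense also at the final time of a solution.

\begin{Proposition}\label{compactness}
{\bf (Compactness and stability of singularities)}
Let $(u^k,p^k)$ be suitable in a bounded cylinder $Q=B_{y,R}\times I$, with $u^k$ bounded
in $L^\infty_tL^2_x\cap L^2_tH^1_x(Q)$ and $p^k$ bounded in $L^{3/2}(Q)$.
\begin{itemize}
\item[(i)] Along a subsequence, $u^k\to u$ in $L^3(Q)$ and $p^k\rightharpoonup p$ in
$L^{3/2}(Q)$, and $(u,p)$ is suitable.
\item[(ii)] If $u^k\to u$ in $L^3(Q)$ and $u$ is bounded in $Q_{z_0,r}\subset Q$, then
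$\limsup_k\|u^k\|_{L^\infty(Q_{z_0,r'})}<\infty$ for some $r'>0$.
\end{itemize}
\end{Proposition}

\begin{proof}
For (i) see \cite{Lin}. Part (ii) is the argument of \cite[Lemma 2.1]{RS}. In $Q_{z_0,r}$
write $p^k=R_iR_j(1_{B_{x_0,r}}u^k_iu^k_j)+h^k$, where $R_i$ are the Riesz transforms.
The first term converges in $L^{3/2}$ to a function in $L^3$. The second is harmonic
in $x$ and bounded in $L^{3/2}$. Hence for $\theta<r/2$
\[
\limsup_k\ \theta^{-2}\iint_{Q_{z_0,\theta}}\big(|u^k|^3+|p^k-h^k(x_0,t)|^{3/2}\big)
\le C(\theta^3+\theta^{1/2}+\theta^{5/2}).
\]
For small $\theta$ the $\ve$-regularity criterion \cite{CKN,Lin} gives $|u^k|\le C/\theta$
in $Q_{z_0,\theta/2}$ for large $k$.
\end{proof}

Fix $\chi\in C_c^\infty(B_{0,2})$ with $0\le\chi\le1$ and $\chi=1$ in $B_{0,1}$, and set
\[
\chi_y=\chi(\cdot-y),\qquad \ul f=\sup_y\|\chi_yf\|_{L^2}.
\]
This norm is translation invariant, so $\ul{k*f}\le\|k\|_{L^1}\ul f$. We say that $u$ is
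{\it uniformly suitable} on $(0,T)$ if
\begin{equation}\label{energy}
\esssup_{t\in I}\ul{u(t)}^2+\sup_y\int_I\int\chi_y^2|\nabla u|^2\,dx\,dt
\end{equation}
is finite for each compact interval $I\subset(0,T)$, and $u$ is suitable in
$\R^3\times(0,T)$ with a pressure which is given in each ball $B_{y,r}$, up to a function
of $t$, by
\begin{equation}\label{pressure}
p=R_iR_j(1_{B_{y,2r}}F_{ij})
+\int_{|z-y|\ge2r}\big(E_{ij}(x-z)-E_{ij}(y-z)\big)F_{ij}(z,t)\,dz .
\end{equation}
Here $F=u\otimes u$ and $E_{ij}=\partial_i\partial_j(4\pi|x|)^{-1}$. The kernel in the last
integral is bounded by $Cr|z-y|^{-4}$. A time is {\it good} if it is a Lebesgue point of
$t\mapsto u(t)\in L^2(B_{0,R})$ for every $R$. Almost all times are good.

We need the local energy estimate of \cite{LR1} for the difference of two solutions.

\begin{Lemma}\label{local}
There is $c_0\in(0,1)$ with the following property. Let $u$ and $a$ be uniformly suitable
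on $(0,T)$, with $a$ and its spatial derivatives bounded on $\R^3\times I$ for each compact
$I\subset(0,T)$. Let $v=u-a$, let $s$ be a good time, let $s<t\le T$, and assume that
\[
\beta=\int_s^t\|a(\tau)\|_{L^\infty}^2\,d\tau+(t-s)\big(1+\ul{v(s)}\big)^4\le c_0 .
\]
Then for all $y$ and all good $\tau\in(s,t]$
\begin{gather}
\ul{v(\tau)}\le2\ul{v(s)},\qquad
\int_s^t\int\chi_y^2|\nabla v|^2\le4\ul{v(s)}^2,\label{local1}\\
\|\chi_yv(\tau)\|_{L^2}\le\|\chi_yv(s)\|_{L^2}+C\beta^{1/8}\ul{v(s)}.\label{local2}
\end{gather}
\end{Lemma}

\begin{proof}
Put $\phi=\chi_y^2$, $e_y=\int\phi|v|^2dx$, $d_y=\int\phi|\nabla v|^2dx$, $e=\sup_ye_y$,
$D(\tau)=\sup_y\int_s^\tau d_y$ and $\alpha=\|a\|_{L^\infty}$. Since $a$ is regular,
\eqref{lei} and the equations for $u$ and $a$ give
\[
e_y(\tau)+2\int_s^\tau d_y\le e_y(s)+\int_s^\tau\!\!\int
\Big[|v|^2\Delta\phi+\big(|v|^2(v+a)+2qv\big)\cdot\nabla\phi
+2a\cdot(v\cdot\nabla)(\phi v)\Big],
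\]
where $q$ is given by \eqref{pressure} with $r=2$ and $F=v\otimes v+a\otimes v+v\otimes a$.

At a fixed time, $2\int\phi|a||v||\nabla v|\le d_y+\alpha^2e$. The other terms which
contain $a$, including those coming from $q$, are at most $C\alpha e$, by the $L^2$ bound
for $R_iR_j$ and the decay of the kernel. The term with $\Delta\phi$ is at most $Ce$.
By the $L^{3/2}$ bound for $R_iR_j$ and the Sobolev inequality, the terms cubic in $v$ are
at most
\[
C\|v\|^3_{L^3(B_{y,4})}+Ce^{3/2}\le Ce^{3/4}\big(\|\nabla v\|^2_{L^2(B_{y,4})}+e\big)^{3/4}.
\]
Therefore
\begin{equation}\label{local3}
e_y(\tau)+\int_s^\tau d_y\le e_y(s)+C\int_s^\tau(1+\alpha^2)e
+C\Big(\int_s^\tau e^3\Big)^{1/4}\Big(D(\tau)+\int_s^\tau e\Big)^{3/4}.
\end{equation}
The right-hand side is at most $Y(\tau)+D(\tau)/2$, where
$Y(\tau)=e(s)+C\int_s^\tau(1+\alpha^2+e^2)e$. Taking the supremum in $y$, we get $D\le2Y$
and then $e\le2Y$. Let $K=1+\ul{v(s)}$. The function $Y$ is absolutely continuous, and
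$Y'\le C(\alpha^2+K^4)Y$ as long as $Y\le2K^2$. For small $c_0$ it follows that
$Y\le2e(s)$ on $(s,t)$, which proves \eqref{local1}. Inserting \eqref{local1} into
\eqref{local3} gives $e_y(\tau)\le e_y(s)+C\beta^{1/4}e(s)$, and \eqref{local2} follows.
\end{proof}

\section{Mild solutions}

From now on all initial data, and all the parts into which we split them, are
divergence-free tempered distributions. Let $S(t)$ be the heat semigroup and $P$ the
Helmholtz projection. The integral form of \eqref{nse} is
\begin{equation}\label{integral}
u=S(t)u_0+B(u,u),\qquad B(u,v)(t)=-\int_0^tS(t-s)P\div(u\otimes v)(s)\,ds .
\end{equation}
The kernel $\Gamma$ of $S(t)P\div$ satisfies $|\Gamma(x,t)|\le C(|x|+\sqrt t)^{-4}$.
In particular $\|\Gamma(t)\|_{L^1}\le Ct^{-1/2}$, and we have
\begin{gather}
\ul{B(a,v)(t)}+\ul{B(v,a)(t)}
\le C\sup_{s<t}\sqrt s\,\|a(s)\|_{L^\infty}\ \esssup_{s<t}\ul{v(s)},\label{bil1}\\
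\int_0^T\!\!\int_{B_{0,R}}|B(u,v)|
\le C(R,T)\int_0^T\!\!\int_{\R^3}(1+|x|)^{-4}|u||v| .\label{bil2}
\end{gather}
For $0<T\le\infty$ let
\[
[u]_T^2=\sup_{y,\ r^2<T}\ r^{-3}\int_0^{r^2}\!\!\int_{B_{y,r}}|u|^2,\qquad
\|u\|_{\KK_T}=[u]_T+\sup_{t<T}\sqrt t\,\|u(t)\|_{L^\infty},
\]
and let $|f|_T=\|S(\cdot)f\|_{\KK_T}$. Note that $|f|_T\le C\sqrt T\|f\|_{L^\infty}$.
For $T=\infty$ we obtain the norm of $\BMO$, which we denote by $\|f\|_*$. The identity
$f=S(1)f-\int_0^1\Delta S(t)f\,dt$ gives
$|\langle f,\varphi\rangle|\le C\|f\|_*\|\varphi\|_{W^{2,1}}$. Hence bounded sequences in
$\BMO$ have subsequences which converge in distributions, and along them $S(t)f$ converges
pointwise.

Koch and Tataru \cite{KT} proved that $B$ is bounded on $\KK_T$, uniformly in $T$. Thus
there is $\ve_1\in(0,1/2)$ such that for $|b|_T\le\ve_1$ the Picard iterates with datum $b$
converge in $\KK_T$ to a solution $\Phi(b)$ of \eqref{integral} with
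$\|\Phi(b)\|_{\KK_T}\le2|b|_T$. It is the only solution of norm at most $2\ve_1$. For
$t\ge\tau>0$ its derivatives are bounded in terms of $\tau$, see \cite[Section 4]{KNSS},
and it is uniformly suitable.

If $|u_0|_T\to0$ as $T\to0$, we can continue $\Phi(u_0)$ to a maximal interval
$(0,\tmax(u_0))$, on whose compact subintervals it is bounded. This is the
{\it mild solution}. If $\tmax(u_0)$ is finite, then $\|u(t)\|_{L^\infty}\to\infty$ as
$t\to\tmax(u_0)$. For data in $\dot H^{1/2}$ or $L^3$ these are the usual notions.

After decreasing $\ve_1$ we also have the following estimate.

\begin{Lemma}\label{lipschitz}
If $|b|_T\le\ve_1$ and $|b'|_T\le\ve_1$, then $\ul{\Phi(b)(t)-\Phi(b')(t)}\le2\ul{b-b'}$
for $t<T$.
\end{Lemma}

\begin{proof}
The differences $w_n=a_n-a_n'$ of the Picard iterates satisfy
$w_{n+1}=S(t)(b-b')+B(a_n,w_n)+B(w_n,a_n')$. By \eqref{bil1},
$\sup_t\ul{w_{n+1}}\le\ul{b-b'}+\frac12\sup_t\ul{w_n}$.
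\end{proof}

We can now describe the data we work with. A bounded $G$-invariant set $\cA\subset\BMO$ is
{\it admissible} if it satisfies at least one of the following two conditions.
\begin{itemize}
\item[(I)] $\sup_{f\in\cA}\ul f<\infty$.
\item[(II)] There is $\sigma>0$, and for each $\ve>0$ there is $K>0$, such that for all
$f\in\cA$ and $t\in(0,1]$ one can write
\begin{equation}\label{split}
f=b_t+v_t,\qquad |b_t|_t\le\ve,\qquad \ul{v_t}\le Kt^\sigma .
\end{equation}
\end{itemize}
(The subscript $t$ is a label here, not a derivative.) By $G$-invariance, (I) says exactly
that $\cA$ is bounded in $M$.

A {\it critical space} is a Banach space $X$ of data, continuously embedded in $\BMO$,
whose norm is $G$-invariant and whose closed unit ball is closed under convergence in
distributions; compare \cite{AB}. We call $X$ admissible if its unit ball, and hence every
ball centered at $0$, is admissible. The space $M$ is admissible. It contains the nonzero
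fields $(U(x_1,x_2),0)$ with $U\in L^2(\R^2)$ divergence-free. These are independent
of $x_3$, and so they belong to no $\dot B^{-1+3/p}_{p,\infty}$ with $p<\infty$.

Examples of (II) are provided by the Besov-Morrey spaces of Kozono and Yamazaki \cite{KY}.
Let $\Delta_j$ be the Littlewood-Paley projections, and let $X_{p,q}$ consist of the data
$f=\sum_{j\in\mathbb Z}\Delta_jf$ with finite norm
\[
\sup_{j,y,r}\ 2^{j(3/p-1)}\,r^{3/p-3/q}\,\|\Delta_jf\|_{L^q(B_{y,r})}.
\]
These spaces increase as $q$ decreases, and $X_{p,p}=\dot B^{-1+3/p}_{p,\infty}$.

\begin{Lemma}\label{besov}
If $3<p<\infty$ and $2p/3<q\le p$, then $X_{p,q}$ is admissible, and so is every critical
space continuously embedded in it.
\end{Lemma}

\begin{proof}
Since $3q/p>2$, we can choose $\delta\in(0,1)$ with $4\sigma:=3q/p-2-\delta(q-2)>0$. Let
$f$ be in the unit ball and $f_j=\Delta_jf$. Bernstein's inequality gives $|f_j|\le C2^j$.
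Write $f_j=f_j'+f_j''$, where $f_j''$ is the restriction of $f_j$ to the set
$\{|f_j|>\ve2^{j(1-\delta)}\}$. As $q>2$,
\[
\ul{f_j''}^2\le C\big(\ve2^{j(1-\delta)}\big)^{2-q}\,2^{jq(1-3/p)}=C\ve^{2-q}2^{-4\sigma j}.
\]
Let $\Pi_j=P(\Delta_{j-1}+\Delta_j+\Delta_{j+1})$, so that $\Pi_jf_j=f_j$. The kernel of
$S(s)\Pi_j$ has $L^1$ norm at most $Ce^{-cs4^j}$. Given $t\le1$, choose $J$ with
$2^J\le\ve/\sqrt t<2^{J+1}$ and set
\[
v_t=\sum_{j>J}\Pi_jf_j'',\qquad b_t=\sum_{j\le J}f_j+\sum_{j>J}\Pi_jf_j' .
\]
Then $\ul{v_t}\le C(\ve)t^\sigma$ and
$\|S(s)b_t\|_{L^\infty}\le C\ve(t^{-1/2}+s^{-(1-\delta)/2})$. The last bound gives
$|b_t|_t\le C\ve$, which proves (II). The case $t=1$ and $G$-invariance give the embedding
in $\BMO$. The unit ball is closed by Fatou's lemma.
\end{proof}

\section{Leray's solutions}\label{sec:leray}

Let $u_0\in\BMO$ and $0<T\le\infty$. We call $u$ a {\it Leray solution} on $(0,T)$ with
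datum $u_0$ if
\begin{itemize}
\item[(L1)] $[u]_{T'}<\infty$ for each $T'<T$, and \eqref{integral} holds almost everywhere;
\item[(L2)] $u$ is uniformly suitable on $(0,T)$;
\item[(L3)] for some $\tau>0$ there is a splitting $u_0=b+v_0$ with $|b|_\tau\le\ve_1$ and
$\ul{v_0}<\infty$, such that $\esssup_{t<\tau}\ul{u(t)-\Phi(b)(t)}<\infty$.
\end{itemize}
By Lemma~\ref{lipschitz}, the bound in (L3) then holds near $t=0$ for every such splitting.
The class is invariant under translations, scalings and restriction to shorter intervals.
It contains the mild solutions, for which we take $b=u_0$. For $u_0\in M$ it is the usual
class of local energy solutions, see the remark below.

The definition does not ask for any strong continuity at $t=0$, and for this reason it
behaves well under weak limits. The next lemma recovers what has been left out.

\begin{Lemma}\label{key}
{\bf (No excess energy at the initial time)}
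For all $A,K>0$ there are $\ve_2=\ve_2(A)\in(0,\ve_1]$ and $t_2=t_2(A,K)>0$ with the
following property. Let $u$ be a Leray solution on $(0,T)$ with datum $b+v_0$, where
$T\le t_2$, $[u]_T\le A$ and $|b|_T\le\ve_2$. If
\[
m=\esssup_{t<T}\ul{u(t)-\Phi(b)(t)}\le K,
\]
then $m\le2\ul{v_0}$.
\end{Lemma}

\begin{proof}
Let $a=\Phi(b)$ and $v=u-a$, so that $[v]_T\le A+1$ and
\begin{equation}\label{veq}
v=S(t)v_0+B(a,v)+B(v,a)+B(v,v).
\end{equation}
Let $L,\Lambda\ge2$ be parameters, and assume that $T\le L^{-2}$ and
\[
\beta_0=4\ve_2^2\log(2\Lambda)+T(1+K)^4\le c_0 .
\]
Fix $y\in\R^3$ and a good time $t<T$, and pick a good $s\in(t/(2\Lambda),t/\Lambda)$.
Lemma~\ref{local} applies on $(s,t)$ with $\beta\le\beta_0$, and gives
$\int_s^t\int_{B_{y,3}}|\nabla v|^2\le Cm^2$. Since $\int_s^td\tau/\tau\ge\log\Lambda$,
there is a good time $\tau\in(s,t)$, depending on $y$, at which \eqref{veq} holds and
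\[
\tau\,\|\nabla v(\tau)\|^2_{L^2(B_{y,3})}\le Cm^2/\log\Lambda .
\]
Let $r=L\sqrt\tau\le1$, and let $\eta_r$ be a standard mollifier supported in $B_{0,r}$.
Then
\begin{equation}\label{high}
\|\chi_y(v-\eta_r*v)(\tau)\|_{L^2}\le r\|\nabla v(\tau)\|_{L^2(B_{y,3})}
\le CLm/\sqrt{\log\Lambda}.
\end{equation}

We estimate $\eta_r*v(\tau)$ from \eqref{veq}. By \eqref{bil1}, the two terms containing $a$
contribute at most $C\ve_2m$. Consider $W=\eta_r*B(v,v)(\tau)$. The kernel $\eta_r*\Gamma$ is
bounded by $Cr^{-4}$, as its Fourier transform shows, and by $C|x|^{-4}$ for $|x|\ge2r$.
Hence
\[
|W(x)|\le C\int_0^\tau\!\!\int(r+|x-z|)^{-4}\,|v(z,s')|^2\,dz\,ds' .
\]
We use this in two ways. The weight has integral $C/r$, and so
\[
\|W\|_{L^1(B_{y,2})}\le C\tau m^2/r .
\]
The weight is also comparable to a constant on each ball of radius $\sqrt\tau\le r$, and the
integral of $|v|^2$ over such a ball and over $(0,\tau)$ is at most $[v]_T^2\tau^{3/2}$.
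Covering $\R^3$ by these balls, we find
\[
\|W\|_{L^\infty}\le C(1+A)^2/r .
\]
The product of the two bounds gives
\begin{equation}\label{low}
\|\chi_yW\|_{L^2}\le C(1+A)\,m\sqrt\tau/r=C(1+A)\,m/L .
\end{equation}

Finally we pass from $\tau$ to $t$ by \eqref{local2}. Together with \eqref{high} and
\eqref{low} this yields
\begin{equation}\label{final}
\|\chi_yv(t)\|_{L^2}\le\|\chi_y\,(\eta_r*S(\tau)v_0)\|_{L^2}+\delta m,
\end{equation}
where
\[
\delta=C\Big(\frac{1+A}L+\frac L{\sqrt{\log\Lambda}}+\ve_2+\beta_0^{1/8}\Big).
\]
We choose $L$, $\Lambda$ and $\ve_2$ in this order, depending only on $A$, and then $t_2$,
so that our two assumptions hold and $\delta\le1/2$. Taking the supremum over $y$ and $t$,
we obtain $m\le\ul{v_0}+m/2$.
\end{proof}

\noindent
Remark: Let $u_0\in M$. We can then take $b=0$, and $\delta$ in \eqref{final} can be made
arbitrarily small by decreasing $T$. Hence
$\limsup_{t\to0}\|\chi_yu(t)\|_{L^2}\le\|\chi_yu_0\|_{L^2}$ along good times. Since
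\eqref{integral} gives weak convergence, $u(t)\to u_0$ in $L^2_{\rm loc}$, after a
modification on a null set of times. By \eqref{local1}, the quantity \eqref{energy} is
finite up to $t=0$. Thus $u$ is a local energy solution in the sense of \cite{LR1,BT1}.
Conversely, a local energy solution satisfies \eqref{integral} by \cite{BT2}. For
$u_0\in M$ it obeys $\int_{B_{y,r}}|u(t)|^2\le Cr$ when $t\le cr^2$, see
\cite[Lemma 2.1]{BT1}, and this bounds $[u]_{T'}$. The two classes therefore coincide.

\begin{Theorem}\label{uniqueness}
Let $u_0\in\BMO$ satisfy $|u_0|_t\to0$ as $t\to0$. Then every Leray solution on $(0,T)$ with
datum $u_0$ agrees with the mild solution for $t<\min(T,\tmax(u_0))$.
\end{Theorem}

\begin{proof}
Lemma~\ref{key} with $b=u_0$ and $v_0=0$ shows that the two solutions agree for a short
time. Repeated use of \eqref{local1} with $v(s)=0$ extends this to every compact
subinterval.
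\end{proof}

We next show that the bounds which are assumed qualitatively in (L1)--(L3) are uniform on
admissible sets.

\begin{Proposition}\label{uniform}
For each admissible $\cA$ there are $t_1\in(0,1]$ and $K_1>0$ such that the Leray solutions
on $(0,t_1)$ with data $u_0\in\cA$ have the following properties.
\begin{itemize}
\item[(a)] If $u_0=b+v_0$ and $|b|_{t_1}\le\ve_1$, then
$\esssup_{t<t_1}\ul{u-\Phi(b)}\le K_1+2\ul{v_0}$.
\item[(b)] $\int_0^\tau\int_{B_{y,1}}|u|^2\to0$ as $\tau\to0$, uniformly in $y$ and $u$.
\item[(c)] $[u]_{t_1}\le C(\cA)$.
\item[(d)] For $I=(\tau,t_1)$ with $\tau>0$, the quantity \eqref{energy} is at most
$C(\cA,\tau)$.
\end{itemize}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lipschitz}, for (a) it is enough to find one splitting with
$|b|_{t_1}\le\ve_1$ for which $\ul{v_0}$ and $\ul{u-\Phi(b)}$ are bounded in terms of $\cA$.

Suppose that (I) holds, with $\ul{u_0}\le K$. Take $b=0$. Lemma~\ref{key}, applied on a
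short interval depending on $u$, gives $\ul{u(s)}\le2K$ for small good $s$. Then
Lemma~\ref{local} gives $\ul{u(t)}\le4K$ up to $t_1=c_0(1+2K)^{-4}$.

Suppose that (II) holds. Choose $\Lambda$ with $\Lambda^\sigma\ge4$, and then $\ve\le\ve_1$
with $4\ve^2\log(2\Lambda)\le c_0/2$. Let $K$ and $u_0=b_t+v_t$ be as in \eqref{split} for
this $\ve$, and fix $t_1\le c_0/32$ with $9Kt_1^\sigma\le1$. For $t\le t_1$ set
\[
\nu(t)=t^{-\sigma}\esssup_{s<t}\ul{u(s)-\Phi(b_t)(s)} .
\]

We first check that $\nu$ is bounded near $0$, with a bound which may depend on $u$. Let
$A=1+[u]_{t_1/2}$, and let $K'$ and $u_0=b_t'+v_t'$ be as in \eqref{split} with $\ve_2(A)$
in place of $\ve$. By (L3) and Lemma~\ref{lipschitz}, $\ul{u-\Phi(b_t')}$ is bounded on
$(0,t)$, uniformly for small $t$. For small $t$, Lemma~\ref{key} improves this bound to
$2K't^\sigma$. Using Lemma~\ref{lipschitz} again, we get $\nu(t)\le4K'+2K$.

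Now we remove the dependence on $u$. On $(0,t/\Lambda)$, Lemma~\ref{lipschitz} gives
\begin{equation}\label{proviso}
\ul{u-\Phi(b_t)}\le t^\sigma\big(\tfrac14\nu(t/\Lambda)+4K\big).
\end{equation}
If the right-hand side is at most $1$, we can apply Lemma~\ref{local} with $a=\Phi(b_t)$
from a good time in $(t/(2\Lambda),t/\Lambda)$, because
$\beta\le4\ve^2\log(2\Lambda)+16t\le c_0$. In that case
\begin{equation}\label{recursion}
\nu(t)\le\tfrac12\nu(t/\Lambda)+8K .
\end{equation}
Since $\nu$ is bounded near $0$, \eqref{recursion} holds for all small $t$, and therefore
$\limsup_{t\to0}\nu(t)\le16K$. Moreover, if $t\le t_1$ and $\nu(t/\Lambda)\le17K$, then the
right-hand side of \eqref{proviso} is at most $9Kt_1^\sigma\le1$, and \eqref{recursion}
gives $\nu(t)\le17K$. By induction along the times $t_1\Lambda^{-j}$ we reach
$\nu(t_1)\le17K$. This proves (a).

Under either condition, for each $\ve\le\ve_1$ there is a splitting with $|b|_1\le\ve$ and
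$\ul{v_0}\le K(\ve)$. By (a), for $\tau\le t_1$,
\[
\int_0^\tau\!\!\int_{B_{y,1}}|u|^2\le8\ve^2+2\tau\big(K_1+2K(\ve)\big)^2,
\]
which gives (b). The same inequality with $\tau=t_1$, applied to the solutions
$\lambda u(\lambda x,\lambda^2t)$ with $\lambda\le1$, gives (c). Finally, (a) implies
$\ul{u(t)}\le C(\cA)t^{-1/2}$, and (d) follows from Lemma~\ref{local} with $a=0$, used on
finitely many short intervals.
\end{proof}

The following is our extension of the stability theorem of \cite{RS}.

\begin{Theorem}\label{main}
Let $\cA$ be admissible and $0<T<\infty$. Let $u^k$ be Leray solutions on $(0,T)$ with data
$u_0^k\in\cA$, and let $u_0^k\to u_0$ in distributions. Then a subsequence of $u^k$
converges to a Leray solution $u$ on $(0,T)$ with datum $u_0$, in $L^2(B_{0,R}\times(0,T))$
and in $L^3(B_{0,R}\times(\tau,T))$ for all $R,\tau>0$. If $z_0\in\R^3\times(0,T]$ is not a
singular point of $u$, then along this subsequence
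$\limsup_k\|u^k\|_{L^\infty(Q_{z_0,r})}<\infty$ for some $r>0$.
\end{Theorem}

\begin{proof}
Since $\cA$ is scale invariant, we may assume that $T=t_1$. By
Proposition~\ref{uniform}(d) and \eqref{pressure}, Proposition~\ref{compactness} applies in
every cylinder $B_{0,R}\times(\tau,T)$. A diagonal subsequence converges in $L^3$ on all
these cylinders to a field $u$. The bound (d) and the decay of the kernel let us pass to
the limit in \eqref{pressure}, so $u$ satisfies (L2). The last assertion of the theorem is
Proposition~\ref{compactness}(ii).

By (b), $u^k\to u$ in $L^2(B_{0,R}\times(0,T))$, and by (c), $[u]_T<\infty$. These two
properties also give convergence in $L^2$ with the weight $(1+|x|)^{-4}$. By \eqref{bil2}
we can pass to the limit in \eqref{integral}, so $u$ satisfies (L1).

It remains to verify (L3). Write $u_0^k=b^k+v_0^k$ with $|b^k|_T\le\ve_1$ and
$\ul{v_0^k}\le K$, and let $a^k=\Phi(b^k)$. Along a subsequence, $v_0^k\rightharpoonup v_0$
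in $L^2_{\rm loc}$ with $\ul{v_0}\le K$, and $a^k\to a$ locally uniformly for $t>0$. Let
$b=u_0-v_0$. Then $S(t)b^k\to S(t)b$ pointwise, and $|b|_T\le\ve_1$. By (a),
\begin{equation}\label{last}
\esssup_{t<T}\ul{u^k-a^k}\le K_1+2K .
\end{equation}
Hence the fields $a^k$ inherit property (b) from $u^k$, and the preceding paragraph applies
to them as well. It shows that $a$ solves \eqref{integral} with datum $b$. As
$\|a\|_{\KK_T}\le2\ve_1$, we have $a=\Phi(b)$, and (L3) is the limit of \eqref{last}.
\end{proof}

By a further diagonal argument, if $u^k$ is defined on $(0,T_k)$ and $T_k\to\infty$, the
limit is a Leray solution on $(0,\infty)$.

\begin{Corollary}\label{existence}
Every element of an admissible set is the datum of a Leray solution on $(0,\infty)$. Every
Leray solution on $(0,T)$ with such a datum extends to $(0,\infty)$.
\end{Corollary}

\begin{proof}
We use the local existence theorem of \cite{LR1}, in the form \cite[Theorem 3.2]{KwT}. For
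$\ul f<\infty$ it provides a suitable solution on an interval of length $c(1+\ul f)^{-4}$,
with finite energy \eqref{energy} on the whole interval and with the pressure
\eqref{pressure}, which attains $f$ in $L^2_{\rm loc}$. By \cite{BT2} this solution
satisfies \eqref{integral}. Suppose that we restart a Leray solution $u$ in this way from
$f=u(s)$, where $s$ is a good time at which \eqref{integral} holds. The two local energy
inequalities join at $s$, and so do the two integral equations. The result is again a
Leray solution.

Let $u$ be given on $(0,T)$ and let $n$ be large. By Proposition~\ref{uniform}(d) and
scaling, every Leray solution with the same datum on an interval $(0,T')$,
$T\le T'\le T+n$, is bounded in the norm $\ul\cdot$ on $(T'/2,T')$ by $C(\cA,T,n)$. Finitely
many restarts therefore produce a Leray solution on $(0,T+n)$ which agrees with $u$ on
$(0,T-1/n)$. Letting $n\to\infty$, we obtain the extension.

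For the first statement, note that $\{S(\tau)f;\ f\in\cA,\ \tau\ge0\}$ is admissible. The
bounded data $S(1/k)u_0$ have mild solutions. We extend these to $(0,\infty)$ and let
$k\to\infty$.
\end{proof}

Let $\Sigma$ be the set of the data which have a Leray solution that is essentially
unbounded in some strip $\R^3\times(\tau,T)$, $0<\tau<T<\infty$. This set is $G$-invariant.
If $|u_0|_t\to0$ as $t\to0$, then by Theorem~\ref{uniqueness} we have $u_0\in\Sigma$ if and
only if $\tmax(u_0)<\infty$.

\begin{Corollary}\label{singular}
Let $u^k$ be Leray solutions on $(0,T_k)$ with data $u_0^k$ in an admissible set. Assume
that $\esssup_{x,t}\sqrt t\,|u^k(x,t)|$ tends to $\infty$, infinite values being allowed.
Then there are $g_k\in G$ such that a subsequence of $g_ku_0^k$ converges in distributions
to the datum of a Leray solution with the singular point $(x,t)=(0,1)$. In particular, the
limit belongs to $\Sigma$.
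\end{Corollary}

\begin{proof}
Choose $n_k\to\infty$ so that the set $\{\sqrt t\,|u^k|>n_k\}$ has positive measure. By the
Lebesgue differentiation theorem there is a point $z_k$, with time in $(0,T_k)$, such that
every $Q_{z_k,r}$ meets this set in positive measure. We translate and rescale so that $z_k$
becomes $z_0=(0,1)$. Then $\|u^k\|_{L^\infty(Q_{z_0,r})}\ge n_k$ for every $r<1$. A
subsequence of the new data converges in distributions, and we apply Theorem~\ref{main}
with $T=1$.
\end{proof}

For a critical space $X$ we now set
\[
\rmax=\inf\{\|u_0\|_X;\ u_0\in\Sigma\cap X\},\qquad
\MM=\{u_0\in\Sigma\cap X;\ \|u_0\|_X=\rmax\}.
\]

\begin{Corollary}\label{minimal}
Let $X$ be an admissible critical space, for example $M$ or one of the spaces of
Lemma~\ref{besov}. Then $\rmax>0$, and the following statements hold.
\begin{itemize}
\item[(i)] If $\rmax<\infty$, then $\MM$ is non-empty, and it contains the datum of a global
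Leray solution with a singular point.
\item[(ii)] If $u_0^k\in\Sigma\cap X$ and $\|u_0^k\|_X\to\rmax<\infty$, then for suitable
$g_k\in G$ a subsequence of $g_ku_0^k$ converges in distributions to an element of $\MM$.
If $X$ is uniformly convex, it converges in norm.
\item[(iii)] For each $\rho<\rmax$ there is $F(\rho)<\infty$ such that
$\sqrt t\,|u(x,t)|\le F(\rho)$ for all Leray solutions with $\|u_0\|_X\le\rho$.
\end{itemize}
\end{Corollary}

\begin{proof}
For a sequence as in (ii), Corollary~\ref{singular} gives a limit $u_0\in\Sigma$. Since the
balls of $X$ are closed under this convergence, $\|u_0\|_X\le\rmax$, and so $u_0\in\MM$.
With Corollary~\ref{existence} this proves (i). As $0\notin\Sigma$, it also shows that
$\rmax>0$. If $X$ is uniformly convex, it is reflexive, so the subsequence converges weakly
in $X$. The norms converge too, and hence the convergence is strong. If (iii) were false,
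Corollary~\ref{singular} would give an element of $\Sigma$ of norm at most $\rho$.
\end{proof}

When all data in $X$ have mild solutions, as in $\dot H^{1/2}$ or $L^3$, our $\rmax$ is the
threshold studied in \cite{RS,JS,GKP1}. In general it refers to the solutions defined by
(L1)--(L3), just as the threshold of \cite{AB} refers to the weak solutions introduced there.

\section{The space $\VMO$}\label{sec:vmo}

Theorem~\ref{main} is false for balls of $\BMO$, however small. The reason is the
interaction used by Bourgain and Pavlovi\'c \cite{BP}. The data
$u_0^n=\ve n\cos(nx_2)\,(1,0,\sin x_1)$ tend to zero in distributions and satisfy
$\|u_0^n\|_*\le C\ve$. For $U=S(t)u_0^n$ we have
\[
U\nabla U=\big(0,\,0,\,\ve^2n^2e^{-(2n^2+1)t}\cos^2(nx_2)\cos x_1\big),
\]
so that $B(U,U)$ tends to $(0,0,-\frac14\ve^2e^{-t}\cos x_1)$ as $n\to\infty$. Since
$\Phi(u_0^n)=U+B(U,U)+O(\ve^3)$ in $\KK_\infty$, for small $\ve$ no subsequence of the
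solutions tends to zero. We will get around this by showing that, for most norms, the
minimizing sequences lie in admissible sets.

Let $V=\VMO$ be the closure in $\BMO$ of the smooth compactly supported divergence-free
fields. Identify $G$ with the locally compact set of pairs $(\lambda,y)$. For $f\in V$ we
have $|f|_t\to0$ as $t\to0$, the map $g\mapsto gf$ is continuous from $G$ to $V$, and
$gf\to0$ in distributions as $g$ leaves compact subsets of $G$. These facts are clear for
test fields and extend by density. In particular
$\Sigma\cap V=\{f\in V;\ \tmax(f)<\infty\}$.

Let $\NN$ be the set of $G$-invariant norms on $V$ which are equivalent to $\|\cdot\|_*$.
It is a complete metric space with the distance
\[
d(N,N')=\sup_{f\ne0}\big|\log\big(N(f)/N'(f)\big)\big| .
\]
Let $\rho(N)$ be the infimum of $N$ over $\Sigma\cap V$. It is positive by the theorem of
Koch and Tataru.

\begin{Theorem}\label{generic}
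Assume that $\tmax(f)<\infty$ for some $f\in V$. Then there is a dense $G_\delta$ set of
norms $N\in\NN$ with the following property. If $f_k\in V$, $\tmax(f_k)<\infty$ and
$N(f_k)\to\rho(N)$, then for suitable $g_k\in G$ a subsequence of $g_kf_k$ converges in
norm to some $f\in V$ with $\tmax(f)<\infty$ and $N(f)=\rho(N)$. In particular, the set of
minimal singular data is non-empty and compact modulo translations and scalings.
\end{Theorem}

For $h\in V$ and a finite signed measure $\mu$ on $G$, with total variation $\|\mu\|$, let
$\mu h=\int_Ggh\,d\mu(g)$. This is a Bochner integral in $V$, and $N(\mu h)\le\|\mu\|N(h)$
for all $N\in\NN$. We will use the $G$-invariant sets
\[
H(h,\ve)=\{\mu h+w;\ \|\mu\|\le1,\ w\in V,\ \|w\|_*\le\ve\}.
\]

\begin{Lemma}\label{hull}
A $G$-invariant set which, for each $\ve>0$, is covered by finitely many sets $H(h,\ve)$ is
admissible.
\end{Lemma}

\begin{proof}
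The set is clearly bounded. Replacing $\ve$ by $2\ve$, we may assume that each $h$ is a
nonzero test field. Let $f=\mu h+w$ and $t\le1$, and put
$\lambda_0=\ve/(\sqrt t\,\|h\|_{L^\infty})$. Note that
$\|gh\|_{L^\infty}=\lambda\|h\|_{L^\infty}$ and $\|gh\|_{L^2}=\lambda^{-1/2}\|h\|_{L^2}$.
Set
\[
b_t=w+\int_{\lambda\le\lambda_0}gh\,d\mu,\qquad v_t=\int_{\lambda>\lambda_0}gh\,d\mu .
\]
Then $|b_t|_t\le C\ve$ and $\ul{v_t}\le\lambda_0^{-1/2}\|h\|_{L^2}=C(h,\ve)\,t^{1/4}$. Thus
(II) holds with $\sigma=1/4$.
\end{proof}

Assume that $\Sigma\cap V$ is non-empty. Let $\UU_\ve$ be the set of those $N\in\NN$ for
which there are $h\in V$ and $\gamma>0$ such that
\begin{equation}\label{U}
N(h)<(1+\ve)\rho(N),\qquad
\{f\in\Sigma\cap V;\ N(f)<(1+\gamma)\rho(N)\}\subset H(h,\ve).
\end{equation}

\begin{Lemma}\label{dense}
For each $\ve>0$ the set $\UU_\ve$ is open and dense in $\NN$.
\end{Lemma}

\begin{proof}
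We have $|\log\rho(N)-\log\rho(N')|\le d(N,N')$. Hence \eqref{U} persists for nearby norms,
with the same $h$ and with $\gamma/2$ in place of $\gamma$. This shows that $\UU_\ve$ is open.

Let $N\in\NN$, $\rho=\rho(N)$, $0<\delta<1$ and $0<\gamma<\min(\delta,\ve)$. Choose
$h\in\Sigma\cap V$ with $N(h)<(1+\gamma)\rho$, and define
\[
N'(f)=\inf\{\rho\|\mu\|+(1+\delta)N(w);\ f=\mu h+w\}.
\]
This is a $G$-invariant norm with $(1+\gamma)^{-1}N\le N'\le(1+\delta)N$. Hence
$d(N,N')\le\delta$, and
\[
(1+\gamma)^{-1}\rho\le\rho(N')\le N'(h)\le\rho .
\]
In particular, $N'$ satisfies the first condition in \eqref{U}.

Let $f\in\Sigma\cap V$ and $N'(f)<(1+\gamma)\rho(N')$. Then $f=\mu h+w$ with
$\rho\|\mu\|+(1+\delta)N(w)<(1+\gamma)\rho$. It follows that $\|\mu\|<1+\gamma$ and
\[
\rho\le N(f)\le(1+\gamma)\rho\|\mu\|+N(w)\le(1+3\gamma)\rho-\delta N(w).
\]
Thus $N(w)\le3\gamma\rho/\delta$. Replacing $\mu$ by $\mu/(1+\gamma)$ changes $w$ by at most
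$2\gamma\rho$ in the norm $N$. If $\gamma$ is small enough in terms of $N$, $\delta$ and
$\ve$, we conclude that $f\in H(h,\ve)$. Hence $N'\in\UU_\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
By Baire's theorem, $\bigcap_n\UU_{1/n}$ is a dense $G_\delta$ set. Let $N$ belong to it,
and let $f_k$ be as in the statement. For each $\ve=1/n$, all but finitely many $f_k$ lie in
one set $H(h,\ve)$, and each of the others lies in $H(f_k,\ve)$. By Lemma~\ref{hull}, the
union of the orbits of the $f_k$ is admissible. By Corollary~\ref{singular}, after applying
elements of $G$ and passing to a subsequence, $f_k$ converges in distributions to some
$f\in\Sigma$. It remains to show that $f\in V$ and that the convergence is in norm. The
constants below depend only on $N$.

Fix $\ve=1/n$ and an arbitrary subsequence. For large $k$ write $f_k=\mu_kh+w_k$, with $h$
as in \eqref{U}, $\|\mu_k\|\le1$ and $\|w_k\|_*\le\ve$. Along a further subsequence,
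$\mu_k\to\mu$ weakly-$*$ in the dual of $C_0(G)$. For a test field $\varphi$, the function
$g\mapsto\langle gh,\varphi\rangle$ belongs to $C_0(G)$. Hence $\mu_kh\to\mu h$ in
distributions, and $\|f-\mu h\|_*\le\ve$ by Fatou's lemma. As $\ve$ is arbitrary, $f\in V$.

Since $f\in\Sigma\cap V$, we now have
\[
\rho(N)\le N(f)\le(1+\ve)\rho(N)\|\mu\|+C\ve ,
\]
so that $\|\mu\|\ge1-C\ve$. Choose $\zeta\in C_c(G)$ with $|\zeta|\le1$ and
$\int\zeta\,d\mu>\|\mu\|-\ve$. For large $k$, the measure $|\mu_k|$ then has mass at most
$C\ve$ outside the support of $\zeta$. Therefore $f_k=c_k+r_k$, where $\|r_k\|_*\le C\ve$
and $c_k$ lies in the closed absolutely convex hull of
$\{gh;\ g\in\operatorname{supp}\zeta\}$. This hull is compact in $V$. Along a further
subsequence $c_k\to c$ in norm, and Fatou's lemma gives $\|f-c\|_*\le C\ve$. Hence
$\limsup_k\|f_k-f\|_*\le C\ve$ along that subsequence.

Both $\ve$ and the initial subsequence were arbitrary, so $f_k\to f$ in $V$. In particular
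$N(f)=\rho(N)$.
\end{proof}

\end{document}
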